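# Sharp Thresholds for the Weak Continuity of the Cartan Structural System in Arbitrary Signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the weak continuity of the Cartan structural system $dW=W\wedge W$, which Chen and Li proved in $L^p$ for $p>2$. We show that the optimal range depends on the signature, in every dimension $n\ge2$. For solutions induced by a moving frame, weak continuity holds in a rearrangement-invariant space $X$ if and only if $X$ does not contain $L^{2,\infty}$. This covers $L^2$ and strictly larger spaces such as $L^2\log^{-1}L$. The same threshold governs all weak solutions when the Lie algebra is non-abelian of type R, as in the Riemannian case. For every Lie algebra not of type R, and hence in every indefinite signature, weak continuity holds in $L^{2,q}$ exactly when $q<2$. In particular, it fails in $L^2$, already for the Gauss–Codazzi–Ricci system of a flat plane with a Lorentzian normal bundle of rank two.

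## 1. Introduction

The Cartan structural system
$$dW=W\wedge W \tag{1.1}$$
is the compatibility condition for a matrix-valued $1$-form $W$ to be the connection form of a moving frame. For submanifolds of a semi-Euclidean space of signature $(r,s)$, the form $W$ takes values in $\mathfrak o(r,s)$, and (1.1) is equivalent to the Gauss–Codazzi–Ricci (GCR) system. The system has no fixed type. Compactness arguments therefore rest on its *weak continuity*: weak limits of solutions should again be solutions.

Chen–Slemrod–Wang [8] proved the weak continuity of the Riemannian GCR system in $L^p$ for $p>2$. Chen–Li [7, Theorems 4.1–4.2] established it for (1.1) and the GCR system in every signature, again for $p>2$. Chen–Giron [6] studied the curvature of $L^p$ connections and reached $p=2$ for immersions of codimension one.

For compact Lie groups, Auckly–Kapitanski [2] showed that a flat $L^2$ connection is locally pure gauge. Weak continuity at $p=2$ in the Riemannian case follows from this; see also Litzinger [19], Li [16], and Li–Su [17]. Below $p=2$, Bai–Li–Su [3] obtained a conditional result, with a distributional product and a compactness assumption on the coexact parts.

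Two difficulties arise beyond these results. In indefinite signature the frames need not be bounded, so the arguments for compact groups do not apply. Below $L^2$, the term $W\wedge W$ can be integrable only through cancellation, and the div-curl lemma is unavailable.

Our main result is Theorem 4.1. It distinguishes the *developable* solutions, which come from a frame, from general weak solutions. Every solution that lies in $L^p_{\rm loc}$ for some $p>2$ is developable. For $\mathfrak o(r,s)$ with $r+s\ge3$, the theorem gives the following exact ranges of weak continuity.

| Signature and class of solutions | $L^p$ | $L^{2,q}$ | $L^2\log^aL$ |
|---|---|---|---|
| definite, all weak solutions | $p\ge2$ | $q<\infty$ | $a\ge-1$ |
| indefinite, developable solutions | $p\ge2$ | $q<\infty$ | $a\ge-1$ |
| indefinite, all weak solutions | $p>2$ | $q<2$ | $a>0$ |

In the first two rows we classify all rearrangement-invariant spaces. Below $L^2$ the nonlinear terms $W_\varepsilon\wedge W_\varepsilon$ are assumed bounded in $L^1_{\rm loc}$. It suffices instead that $W\wedge W$ be locally integrable for the limit $W$, which is needed for (1.1) to have a meaning.

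Thus the uniform $L^p$ bound in [7] can be weakened to a bound below $L^2$, as long as each solution comes from a frame. For general weak solutions in indefinite signature, even an $L^2$ bound is insufficient. The reason is that an unbounded boost can hide a point vortex inside an $L^2$ solution, and many such vortices produce curvature in the limit.

Several of our tools are adapted from other settings.

- The Lipschitz truncation is that of Acerbi–Fusco [1]. Its use just below the critical exponent follows the theory of Jacobians in Orlicz classes; see Iwaniec–Sbordone [14] and Hajłasz–Iwaniec–Malý–Onninen [13].
- One step of Theorem 3.1 adapts Müller's proof of "Det = det" [21].
- Theorem 3.2 uses concentration-compactness in the manner of Lions [18]. Its equi-integrable case also follows from Conti–Dolzmann–Müller [10].
- The lattice in our $L^2$ counterexample has the scaling used by Cioranescu–Murat [9] and Greengard–Thomann [11].

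The paper is organized as follows. In §2 we fix the notions of solution and holonomy. In §3 we prove the truncation and compensated compactness results. The main theorem is in §4. Its proof also uses the realization theorem of §5 and the counterexamples of §6. In §6 we also treat the GCR system and state what remains open. Appendix A contains the proofs of four auxiliary lemmas.

## 2. The Cartan Structural System with Lower Regularity

All questions considered here are local, so we work on an open set $\Omega\subset\mathbb R^n$, $n\ge2$. Cubes are open and have sides parallel to the axes. The parameter $\varepsilon$ runs through a sequence tending to $0$.

### 2.1 Weak Solutions and the GCR System

Let $\mathfrak g\subset\mathfrak{gl}(m;\mathbb R)$ be a Lie algebra with a Euclidean norm. By Ado's theorem, every finite-dimensional real Lie algebra occurs in this way. For a $\mathfrak g$-valued form $W=\sum W_i\,dx^i$,
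$$W\wedge W=\sum_{i<j}[W_i,W_j]\,dx^i\wedge dx^j .$$

**Definition 2.1.** $W$ is a *weak solution* if $W$ and $W\wedge W$ belong to $L^1_{\rm loc}$ and (1.1) holds in the sense of distributions.

On a cube $Q=Q_2\times Q_{n-2}$ we write $W^y=W_1(\cdot,y)\,dx^1+W_2(\cdot,y)\,dx^2$ for $y\in Q_{n-2}$. Restrictions to the other coordinate planes are defined in the same way. Suppose that $W,W\wedge W\in L^1(Q)$. By Fubini's theorem, $W$ is a weak solution if and only if its restrictions to almost all coordinate planes are.

The algebra $\mathfrak g$ is of *type R* if every $\operatorname{ad}\xi$, $\xi\in\mathfrak g$, has only purely imaginary eigenvalues (see [12]). Compact and nilpotent algebras are of type R. For $r+s\ge3$, the algebra $\mathfrak o(r,s)$ is non-abelian. It is of type R exactly when $rs=0$, since otherwise it contains $\mathfrak o(1,2)\cong\mathfrak{sl}(2;\mathbb R)$.

Now let $(M,g)$ have dimension $n$ and index $\nu$, and let $E$ be a bundle of rank $k\ge1$ with a metric of index $\tau$. Fix orthonormal frames of $TM$ and $E$ over a chart. We assume that the frames and coframes are locally bounded and that the Levi-Civita form $\omega$ is in $L^2_{\rm loc}$.

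A symmetric $E$-valued tensor $\mathrm{II}$ and a metric connection $\nabla^\perp$ on $E$ determine a form $W$ with values in $\mathfrak o(r,s)$, where $r=\nu+\tau$ and $s=n+k-r$. Its tangential block is $\omega$. Its other entries are linear in $\mathrm{II}$ and in the connection form of $\nabla^\perp$. The Gauss, Codazzi and Ricci equations are the three blocks of (1.1); see [7, §2.3]. We call $(\mathrm{II},\nabla^\perp)$ a weak solution of the GCR system if $W$ is a weak solution.

### 2.2 Function Spaces

Let $X$ be a rearrangement-invariant Banach function space on $(0,1)$, in the sense of [4]. A family of forms is *bounded in $X_{\rm loc}$* if, for each compact set $K$, the decreasing rearrangements of the functions $|W|\mathbf 1_K$, restricted to $(0,1)$, are bounded in $X$.

The inclusion $L^{2,\infty}\subset X$ holds if and only if $s\mapsto s^{-1/2}$ belongs to $X$. For an Orlicz space $L^\Phi$, this means that $\int^\infty\Phi(t)t^{-3}\,dt<\infty$.

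**Definition 2.2.** System (1.1) is *weakly continuous in $X$* on a class of weak solutions if the following holds on every $\Omega$. Let $W_\varepsilon$ belong to the class, and suppose that
$$\{W_\varepsilon\}\text{ is bounded in }X_{\rm loc},\qquad \{W_\varepsilon\wedge W_\varepsilon\}\text{ is bounded in }L^1_{\rm loc},\qquad W_\varepsilon\rightharpoonup W\text{ in }L^1_{\rm loc}.$$
Then $W$ is a weak solution.

The second bound is automatic when $X\subset L^2$.

**Definition 2.3.** A function $f\in L^1(Q)$ is *thin* on $Q$ if
$$\liminf_{t\to\infty}\ t\int_Q(|f|-t)_+\,dx=0. \tag{2.1}$$
A form $W$ is *thin* if $|W|$ is thin on some cube around each point.

For $f\in L^2$, the quantity in (2.1) tends to $0$. Hence, if $f$ is thin and $|h|\le C|f|+h_0$ with $h_0\in L^2$, then $h$ is thin. By Fatou's lemma, a thin function on a cube has thin restrictions to almost all coordinate planes.

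**Lemma 2.1.** *Suppose that $L^{2,\infty}\not\subset X$. Then every form in $X_{\rm loc}$ is thin. So is every weak $L^1_{\rm loc}$ limit of a sequence bounded in $X_{\rm loc}$.*

### 2.3 Holonomy and Primitives

Let $G\subset GL(m;\mathbb R)$ be the connected Lie subgroup with Lie algebra $\mathfrak g$, with its Lie group topology. Let $d_G$ be the right-invariant Riemannian distance defined by the norm of $\mathfrak g$. Closed $d_G$-balls are compact.

If $W$ is integrable along a path $\gamma$, then $P'=W(\dot\gamma)P$, $P(0)=I$, defines the *transport* along $\gamma$. It lies in $G$, depends continuously on $W(\dot\gamma)\in L^1$, and satisfies $d_G(P,I)\le\int|W(\dot\gamma)|$.

A *rectangle* is a closed two-dimensional rectangle with sides parallel to coordinate axes. We write $\operatorname{Hol}_RW$ for the transport around $\partial R$, taken counterclockwise from the lower left corner.

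**Definition 2.4.** A form $W\in L^1_{\rm loc}$ is *developable* if $\operatorname{Hol}_RW=I$ for almost every rectangle $R\subset\Omega$. A *primitive* of $W$ on a cube $Q$ is a measurable map $A:Q\to G$ with the following property. For each $i$, on almost every line in the direction $e_i$, the map $A$ agrees a.e. with an absolutely continuous solution of $\partial_iA=W_iA$.

Developability is a local property, as one sees by cutting a rectangle along generic lines. It holds if and only if it holds on almost all coordinate planes. The connection form of an invertible frame $A\in W^{1,1}_{\rm loc}$ with $dA=WA$ is developable.

**Lemma 2.2.** *A form $W\in L^1(Q)$ is developable on $Q$ if and only if it has a primitive $A$ there. In this case,*
$$\iint_{Q\times Q}d_G(A(x),A(x'))\,dx\,dx'\le C_Q\|W\|_{L^1(Q)}. \tag{2.2}$$

**Lemma 2.3.** *Let $n=2$, and let $\mathfrak a\subset\mathfrak g$ be an ideal on which all the operators $\operatorname{Ad}a$, $a\in G$, have norm at most $C_0$. Suppose that $V\in L^\infty(Q)$ and that $F=dV-V\wedge V$ is integrable and $\mathfrak a$-valued. Then, for almost every rectangle $R\subset Q$,*
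$$d_G(\operatorname{Hol}_RV,I)\le C_0\int_R|F| .$$

**Lemma 2.4.** *If $\mathfrak g$ is of type R and $\mathfrak a$ is a minimal nonzero ideal, then $\operatorname{Ad}G$ is bounded on $\mathfrak a$.*

Lemmas 2.1–2.4 are proved in Appendix A. The next lemma needs no assumption on $\mathfrak g$.

**Lemma 2.5.** *A weak $L^1_{\rm loc}$ limit of developable forms is developable.*

*Proof.* Let $W_\varepsilon\rightharpoonup W$ in $L^1(Q)$, and let $A_\varepsilon$ be primitives. By (2.2), after multiplying each $A_\varepsilon$ on the right by a constant, the functions $d_G(A_\varepsilon,I)$ are bounded in $W^{1,1}(Q)$.

Fix a proper smooth embedding $\jmath:G\to\mathbb R^D$. For $l\in\mathbb N$, take $\chi_l\in C_c^\infty(G)$ equal to $1$ on the ball of radius $l$ about $I$, and put $\phi_l=\chi_l\cdot(1,\jmath)$. Then
$$\partial_i\,\phi_l(A_\varepsilon)=\Lambda_l(A_\varepsilon)\,W_{\varepsilon,i},\qquad \Lambda_l(a)\xi:=(d\phi_l)_a(\xi a), \tag{2.3}$$
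and $\Lambda_l$ is bounded and continuous.

By Rellich's theorem, all the $\phi_l(A_\varepsilon)$ converge a.e. along one subsequence. By Fatou's lemma, $\liminf d_G(A_\varepsilon,I)<\infty$ a.e. Hence $A_\varepsilon$ converges a.e. to a map $A:Q\to G$. The forms $W_\varepsilon$ are equi-integrable, so Egorov's theorem shows that (2.3) holds for $A$ and $W$.

Finally, $d_G(A,I)\in BV(Q)$. Thus $A$ is essentially bounded on almost every coordinate line. On such a line, (2.3) with $l$ large says that $A$ agrees a.e. with an absolutely continuous solution of $\partial_iA=W_iA$. ∎

## 3. Truncation of Connection Forms and Compensated Compactness

### 3.1 Two Truncations in the Plane

Let $Q'\Subset Q\subset\mathbb R^2$ be squares. Let $f\ge0$ be thin on $Q$, and extend it by zero. Let $\mathcal M$ be the Hardy–Littlewood maximal operator, and put $U_t=\{\mathcal Mf>t\}$, an open set.

Since $\mathcal Mf\le t+\mathcal M(f-t)_+$, the weak type inequality gives $t^2|U_{2t}|\le Ct\int(f-t)_+$. Hence there is a sequence $t\to\infty$ along which
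$$t^2|U_t|\longrightarrow0. \tag{3.1}$$
Below, $t$ is a large member of this sequence, and the constants do not depend on $t$.

**Lemma 3.1.** *Let $W$ be a $\mathfrak g$-valued $1$-form on $Q$ with $|W|\le f$.*

(a) *If $W$ is developable, there is a $\mathfrak g$-valued weak solution $\widetilde W_t$ on $Q'$ such that $|\widetilde W_t|\le Ct$, and $\widetilde W_t=W$ a.e. outside $U_t$.*

(b) *If $dW\in L^1(Q)$, there is a $\mathfrak g$-valued form $W_t^\sharp$ on $Q'$ such that $|W^\sharp_t|\le Ct$ and $dW^\sharp_t\in L^1(Q')$. It satisfies $W_t^\sharp=W$ and $dW_t^\sharp=dW$ a.e. outside $U_t$, and*
$$\int_{U_t\cap Q'}|dW_t^\sharp|\le\int_{U_t\cap Q}|dW| .$$

*Proof.* We treat the two parts in turn.

**1.** Let $A$ be a primitive of $W$. For $a\in G$, the function $d_G(A,a)$ is in $W^{1,1}(Q)$, and its gradient is bounded by $Cf$. Apply the pointwise inequality for Sobolev functions to a countable dense set of $a$. This gives a null set $Z$ such that
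$$d_G(A(x),A(x'))\le C|x-x'|\big(\mathcal Mf(x)+\mathcal Mf(x')\big)\qquad\text{for }x,x'\in Q\setminus Z.$$
So $A$ is $Ct$-Lipschitz on $S=Q\setminus(U_t\cup Z)$, and it extends by continuity to $\overline S$. Moreover $\operatorname{dist}(x,S)\le|U_t|^{1/2}$ for $x\in Q'$. By (3.1),
$$t\sup_{Q'}\operatorname{dist}(\cdot,S)\longrightarrow0. \tag{3.2}$$

Take a Whitney partition of unity $\{\psi_j\}$ for $\mathbb R^2\setminus\overline S$, with cubes of size $r_j$ and $|\nabla\psi_j|\le C/r_j$. Choose points $x_j\in S$ within distance $Cr_j$ of these cubes. For $x\in Q'\setminus\overline S$, the points $A(x_j)$ with $\psi_j(x)\ne0$ lie in a ball of radius $Ct\operatorname{dist}(x,S)$. By (3.2), this radius is uniformly small.

Let $\widetilde A(x)$ be the Riemannian center of mass [15] of these points, with weights $\psi_j(x)$. Since $G$ is homogeneous, the center of mass is defined with uniform estimates. Thus $|d\widetilde A|\le Ct$, and $d_G(\widetilde A(x),A(x_j))\le Ctr_j$ whenever $\psi_j(x)\ne0$. Setting $\widetilde A=A$ on $\overline S$ gives a $Ct$-Lipschitz map $\widetilde A:Q'\to G$.

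The form $\widetilde W_t=d\widetilde A\,\widetilde A^{-1}$ is a weak solution bounded by $Ct$. Two absolutely continuous curves have the same derivative a.e. on the set where they agree. Therefore $\widetilde W_t=W$ a.e. on $S\cap Q'$. This proves (a).

**2.** Let $\rho=\operatorname{dist}(\cdot,\mathbb R^2\setminus U_t)$, and put $T_z(x)=x+\frac12\rho(x)z$ for $|z|<1$. Each $T_z$ is a bi-Lipschitz bijection of $\mathbb R^2$ with $\|DT_z-I\|\le\frac12$. It fixes the complement of $U_t$, so it maps $U_t$ onto itself, and $DT_z=I$ a.e. outside $U_t$. Also $T_z(Q')\subset Q$ for large $t$. Define
$$W_t^\sharp=\frac1\pi\int_{|z|<1}T_z^*W\,dz .$$

Approximation by smooth forms shows that $d\,T_z^*W=T_z^*dW$. The assertions about $dW^\sharp_t$ follow by changing variables. Outside $U_t$ we have $W_t^\sharp=W$ and $|W|\le t$ a.e.

For $x\in U_t$, the value $|W_t^\sharp(x)|$ is at most $\frac32$ times the mean of $f$ over $B(x,\rho(x)/2)$. This disc lies in $B(x',3\rho(x)/2)$ for some $x'\notin U_t$. Hence the mean is at most $9t$. This proves (b). ∎

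By (3.1), any forms that are bounded by $Ct$ and equal to $W$ outside $U_t$ converge to $W$ in $L^1(Q')$.

### 3.2 From Trivial Holonomy to the Structural System

**Theorem 3.1.** *Let $W$ be developable and thin. Suppose that $W\wedge W\in L^1_{\rm loc}$, or that $dW$ is a locally finite measure. Then $W$ is a weak solution.*

*Proof.* There are three steps.

**1.** Let $n=2$ and $W\wedge W\in L^1_{\rm loc}$. Apply Lemma 3.1(a) with $f=|W|$ on small squares $Q'\Subset Q$. Then $\widetilde W_t\to W$ in $L^1(Q')$, and
$$\|\widetilde W_t\wedge\widetilde W_t-W\wedge W\|_{L^1(Q')}\le\int_{U_t\cap Q}|W\wedge W|+Ct^2|U_t|\longrightarrow0 .$$
Thus (1.1) passes from $\widetilde W_t$ to $W$.

**2.** Let $n=2$, and let $dW$ be a measure whose absolutely continuous part has density $\kappa$. We claim that $\kappa=[W_1,W_2]$ a.e.

Fix a Lebesgue point $x$ of $W$ at which $|dW-\kappa(x)\mathcal L^2|(B(x,h))=o(h^2)$. Almost every point has these properties. Consider the rectangles $R\ni x$ whose four sides have distance between $h$ and $2h$ from $x$. Almost all of them satisfy $\operatorname{Hol}_RW=I$ and, by mollification, $\int_{\partial R}W=dW(R)$.

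The mean of $\int_{\partial R}|W-W(x)|\,d\mathcal H^1$ over these rectangles is $o(h)$. Choose one that has the two properties above and for which this integral is $o(h)$. Writing $w=W(\dot\gamma)$ along $\partial R$, we have
$$I=\operatorname{Hol}_RW=I+\int_{\partial R}W+\iint_{\sigma'<\sigma}w(\sigma)w(\sigma')\,d\sigma'\,d\sigma+O(h^3).$$
Replacing $W$ by the constant form $W(x)$ changes the double integral by $o(h^2)$. For the constant form, it equals $-|R|\,[W_1(x),W_2(x)]$. Dividing by $|R|$ and letting $h\to0$ proves the claim. In particular,
$$\int_Q|W\wedge W|\le|dW|(Q), \tag{3.3}$$
and Step 1 applies.

**3.** Let $n\ge3$, and work on a small cube $Q\Subset\Omega$ on which $|W|$ is thin. Almost all restrictions of $W$ to coordinate planes are developable and thin. If $W\wedge W\in L^1(Q)$, then Step 1 and Fubini's theorem finish the proof.

Suppose instead that $dW$ is a measure. Choose mollifications $W_\delta$ with $W_\delta^y\to W^y$ in $L^1(Q_2)$ for almost every $y$. Lower semicontinuity and Fatou's lemma give
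$$\int|d(W^y)|(Q_2)\,dy\le\liminf_{\delta\to0}\|dW_\delta\|_{L^1(Q)}<\infty .$$
By (3.3), $[W_1,W_2]\in L^1(Q)$. The same holds for the other pairs of indices, and we are in the previous case. ∎

### 3.3 Compensated Compactness near $L^2$

We use the Lorentz norm $\|f\|_{2,1}=\int_0^\infty|\{|f|>t\}|^{1/2}\,dt$ and the inequality $\int|fh|\le C\|f\|_{2,1}\|h\|_{2,\infty}$. For sets $B_j$ of bounded overlap, and for restrictions to planes, Minkowski's inequality gives
$$\sum_j\|f\mathbf 1_{B_j}\|_{2,1}^2\le C\|f\|_{2,1}^2,\qquad \int\|f(\cdot,y)\|_{2,1}^2\,dy\le\|f\|_{2,1}^2. \tag{3.4}$$

**Theorem 3.2.** *Let $W_\varepsilon$ be weak solutions with $W_\varepsilon\rightharpoonup W$ in $L^2(Q)$. Assume the following condition:*

(S) *For every $\eta>0$ one can write $W_\varepsilon=V_\varepsilon+R_\varepsilon$ with $\sup_\varepsilon\|V_\varepsilon\|_{2,1}<\infty$ and $\sup_\varepsilon\|R_\varepsilon\|_{L^2}\le\eta$.*

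*Then $W$ is a weak solution.*

*Proof.* There are four steps. In the first three, $n=2$.

**1.** After passing to a subsequence, $|W_\varepsilon|^2dx$ converges weakly-$*$ to a finite measure $\lambda$ on $Q$. Since $|dW_\varepsilon|\le C|W_\varepsilon|^2$, the distribution $dW$ is a measure with $|dW|\le C\lambda$. Put $Z_\varepsilon=W_\varepsilon-W$. Then
$$Z_\varepsilon\wedge Z_\varepsilon\overset{*}{\rightharpoonup}\mu:=dW-W\wedge W .$$

The measure $\mu$ has no atoms. To see this, test it with logarithmic cutoffs $0\le\chi_j\le1$ that shrink to a point and satisfy $\|\nabla\chi_j\|_{L^2}\to0$, and use $W\in L^2$.

The sequence $Z_\varepsilon$ also satisfies (S). Fix $\eta$, and write $Z_\varepsilon=V_\varepsilon+R_\varepsilon$ accordingly.

**2.** Let $B\Subset Q$ be a disc, and let $\chi,\chi'\in C_c^\infty(B)$ be bounded by $1$ in absolute value. We claim that
$$\Big|\int\chi\chi'\,Z_\varepsilon\wedge Z_\varepsilon\Big|\le C\lambda(\overline B)\,\|V_\varepsilon\mathbf 1_B\|_{2,1}+C\|Z_\varepsilon\|_{L^2(B)}\|R_\varepsilon\|_{L^2(B)}+o(1). \tag{3.5}$$

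Let $\alpha,\alpha'$ be two matrix entries of $Z_\varepsilon$, and put $a=\chi\alpha$ and $a'=\chi'\alpha'$. Let $\mathcal K$ be the Biot–Savart operator, so that $\mathcal K\,da$ is the orthogonal projection of $a$ onto the co-closed forms in $L^2(\mathbb R^2)$. By Plancherel's theorem,
$$\int a\wedge a'=\int\mathcal K\,da\wedge a'+\int a\wedge\mathcal K\,da' .$$

Write $\mathcal K\,da=u+\mathcal K(d\chi\wedge\alpha)$, where $u=\mathcal K(\chi\,d\alpha)$. The operator $\mathcal K$ is compact on $L^2(B)$, so the second term tends to $0$ in $L^2(B)$. Hence
$$\|u\|_{L^2(B)}\le C\|Z_\varepsilon\|_{L^2(B)}+o(1).$$
The kernel of $\mathcal K$ is in $L^{2,\infty}$, so also
$$\|u\|_{2,\infty}\le C\lambda(\overline B)+o(1).$$
Pair the first bound with $R_\varepsilon$ and the second with $V_\varepsilon$. The term containing $\mathcal K\,da'$ is treated in the same way, and (3.5) follows.

**3.** Let $S_\delta$ be the finite set of atoms of $\lambda$ with mass at least $\delta$. Take $\phi\in C_c^\infty(Q\setminus S_\delta)$ with $|\phi|\le1$. Cover its support by finitely many discs $B_j\Subset Q$ with $\lambda(\overline B_j)<\delta$ and with overlap bounded by an absolute constant. Choose $\chi_j\in C_c^\infty(B_j)$, bounded by $1$, with $\sum\chi_j^2=1$ on the support of $\phi$.

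Apply (3.5) with $\chi=\phi\chi_j$ and $\chi'=\chi_j$, and sum over $j$. Since $\sum\lambda(\overline B_j)^2\le C\delta$, the Cauchy–Schwarz inequality and (3.4) give
$$|\mu(\phi)|\le C_\eta\sqrt\delta+C\eta .$$
As $\mu$ has no atoms, $|\mu|(Q)$ obeys a bound of the same form. Letting $\delta\to0$ and then $\eta\to0$ gives $\mu=0$.

**4.** Let $n\ge3$. For $\phi\in C_c^\infty(Q_2)$, $i\le2$ and $l\ge3$, the equation gives
$$\partial_l\int_{Q_2}W_{\varepsilon,i}\,\phi=\int_{Q_2}\big([W_{\varepsilon,l},W_{\varepsilon,i}]\,\phi-W_{\varepsilon,l}\,\partial_i\phi\big).$$
Thus the functions $y\mapsto\int_{Q_2}W_{\varepsilon,i}\phi$ are bounded in $W^{1,1}(Q_{n-2})$. Along one subsequence they converge a.e. to $\int_{Q_2}W_i\phi$, for all $\phi$ in a countable dense set.

For $j\in\mathbb N$, write $W_\varepsilon=V^j_\varepsilon+R^j_\varepsilon$ with $\|V_\varepsilon^j\|_{2,1}\le C_j$ and $\|R^j_\varepsilon\|_{L^2}\le2^{-j}$. By (3.4), the function
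$$h_\varepsilon(y)=\sum_{j\ge1}\Big(2^{-j}C_j^{-2}\|V_\varepsilon^j(\cdot,y)\|_{2,1}^2+2^j\|R_\varepsilon^j(\cdot,y)\|_{L^2}^2\Big)$$
has integral at most $2$. By Fatou's lemma, for almost every $y$ it is bounded along a further subsequence, which may depend on $y$.

Along that subsequence, the planar solutions $W_\varepsilon^y$ satisfy (S) and converge weakly in $L^2$ to $W^y$. By Steps 1–3, $W^y$ is a weak solution. The same applies to the other coordinate planes. ∎

## 4. Weak Continuity of the Cartan Structural System

If $\mathfrak g$ is abelian, then (1.1) is linear and weak continuity always holds. The remaining cases are as follows.

**Theorem 4.1.** *Let $n\ge2$, let $\mathfrak g$ be non-abelian, and let $X$ be a rearrangement-invariant Banach function space.*

(i) *System (1.1) is weakly continuous in $X$ on the class of developable weak solutions if and only if $L^{2,\infty}\not\subset X$. The same equivalence holds on the class of smooth solutions, and on the class of weak solutions in $\bigcup_{p>2}L^p_{\rm loc}$.*

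(ii) *If $\mathfrak g$ is of type R, then (1.1) is weakly continuous in $X$ on the class of all weak solutions if and only if $L^{2,\infty}\not\subset X$.*

(iii) *If $\mathfrak g$ is not of type R, then on the class of all weak solutions (1.1) is not weakly continuous in any $X\supset L^2$. It is weakly continuous in $L^{2,q}$ for $1\le q<2$, and in $L^\Phi$ whenever $\Phi(t)/t^2\to\infty$ as $t\to\infty$.*

The positive assertions in (i) and (ii) come from a stronger statement, in which only the limit is required to be thin.

**Theorem 4.2.** *Let $\mathfrak g$ be arbitrary. Let $W_\varepsilon$ be developable weak solutions with $W_\varepsilon\rightharpoonup W$ in $L^1_{\rm loc}$, and suppose that $W$ is thin. If $\{W_\varepsilon\wedge W_\varepsilon\}$ is bounded in $L^1_{\rm loc}$, or if $W\wedge W\in L^1_{\rm loc}$, then $W$ is a developable weak solution.*

*Proof.* By Lemma 2.5, $W$ is developable. In the first case, $\{dW_\varepsilon\}$ is bounded in $L^1_{\rm loc}$, so $dW$ is a locally finite measure. In both cases Theorem 3.1 applies. ∎

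**Proof of Theorem 4.1.** There are three steps.

**1.** Suppose that $L^{2,\infty}\not\subset X$, and let $W_\varepsilon$ and $W$ be as in Definition 2.2. By Lemma 2.1, all these forms are thin. By Theorem 5.1 below, each $W_\varepsilon$ is developable in every case listed in (i) and (ii). Theorem 4.2 shows that $W$ is a weak solution.

**2.** If $L^{2,\infty}\subset X$, then Proposition 6.1 gives a counterexample consisting of smooth solutions. If $\mathfrak g$ is not of type R, then Proposition 6.2 gives a counterexample bounded in $L^2_{\rm loc}$. These two propositions prove all the negative assertions.

**3.** For the positive part of (iii), we verify (S) and apply Theorem 3.2. If $\Phi(t)/t^2\to\infty$, then $|W_\varepsilon|^2$ is equi-integrable. We take $V_\varepsilon=W_\varepsilon\mathbf 1_{\{|W_\varepsilon|\le T\}}$ with $T$ large.

Suppose that $\{W_\varepsilon\}$ is bounded in $L^{2,q}(Q)$ with $1\le q<2$. For $j\in\mathbb Z$, put
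$$D_j=\{2^j<|W_\varepsilon|\le2^{j+1}\},\qquad a_j=2^j|D_j|^{1/2}.$$
Then $\sum a_j^q\le C$. Given $\kappa>0$, let $V_\varepsilon$ equal $W_\varepsilon$ on those $D_j$ with $a_j>\kappa$, and $0$ elsewhere. Then
$$\|V_\varepsilon\|_{2,1}\le C\sum_{a_j>\kappa}a_j\le C\kappa^{1-q},\qquad \|W_\varepsilon-V_\varepsilon\|_{L^2}^2\le C\sum_{a_j\le\kappa}a_j^2\le C\kappa^{2-q}.$$
Since $\kappa$ is arbitrary, (S) holds. ∎

## 5. Realization Theorem: From Weak Solutions to Moving Frames

### 5.1 Statement of the Realization Theorem

**Theorem 5.1.** *A weak solution $W$ is developable in each of the following cases:*

(a) *$W\in L^p_{\rm loc}$ for some $p>2$;*

(b) *$\mathfrak g$ is of type R and $W$ is thin.*

Part (a) is a direct consequence of a theorem of Mardare. Part (b) extends the nonlinear Poincaré lemma of [2] below $L^2$ and beyond compact groups.

### 5.2 Proof of the Realization Theorem

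The hypotheses pass to almost all coordinate planes, and the conclusion can be checked on those planes. So we may assume that $n=2$. There are three steps.

**1.** Mardare's theorem [20] states the following. If $p>2$ and $W\in L^p_{\rm loc}$ solves (1.1) on a simply-connected planar domain containing $x_0$, then there is $A\in W^{1,p}_{\rm loc}$ with $dA=WA$ and $A(x_0)=I$. This map is continuous, hence invertible near $x_0$. Thus $W$ is developable near every point, which proves (a).

**2.** We prove (b) by induction on $\dim\mathfrak g$, the case $\mathfrak g=0$ being trivial. Let $\mathfrak a$ be a minimal nonzero ideal. Let $\pi:\mathfrak g\to\mathfrak g/\mathfrak a$ be the projection, and let $\sigma$ be a linear right inverse of $\pi$.

The quotient is of type R, and we realize it as a matrix Lie algebra. The form $\pi W$ is a thin weak solution, so it is developable by the induction hypothesis.

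Take small squares $Q'\Subset Q$ such that $f=|W|+|\pi W|$ is thin on $Q$ and $W\wedge W\in L^1(Q)$. Apply Lemma 3.1(a) to $\pi W$ to obtain $\widetilde W_t$. Apply Lemma 3.1(b) to $W$, with the same $f$, to obtain $W_t^\sharp$. Set
$$V_t=W_t^\sharp+\sigma\big(\widetilde W_t-\pi W_t^\sharp\big),\qquad F_t=dV_t-V_t\wedge V_t .$$
Then $|V_t|\le Ct$ and $F_t\in L^1(Q')$. Since $\pi V_t=\widetilde W_t$ is a weak solution, $F_t$ takes values in $\mathfrak a$.

Almost everywhere outside $U_t$ we have $V_t=W$ and
$$d\widetilde W_t=\widetilde W_t\wedge\widetilde W_t=\pi(W\wedge W)=\pi\,dW_t^\sharp .$$
So $dV_t=dW_t^\sharp=W\wedge W$ there, that is, $F_t=0$. On $U_t$ we have $|F_t|\le C(|dW_t^\sharp|+t^2)$. Therefore
$$\|F_t\|_{L^1(Q')}\le C\int_{U_t\cap Q}|W\wedge W|+Ct^2|U_t|\longrightarrow0 .$$

**3.** By Lemmas 2.3 and 2.4, for almost every rectangle $R\subset Q'$,
$$d_G(\operatorname{Hol}_RV_t,I)\le C_0\|F_t\|_{L^1(Q')}\longrightarrow0 .$$
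Also $V_t\to W$ in $L^1(Q')$. Along a subsequence, this convergence holds in $L^1$ on almost every coordinate line. Hence $\operatorname{Hol}_RW=I$ for almost every $R$. ∎

### 5.3 Isometric Immersions below $W^{2,2}$

**Corollary 5.1.** *In the setting of §2.1, let $\nu=\tau=0$, and let the coframe $\theta^1,\dots,\theta^n$ belong to $W^{1,1}_{\rm loc}$. Let $(\mathrm{II},\nabla^\perp)$ be a weak solution of the GCR system whose form $W$ is thin. Then on each relatively compact cube $Q$ there is an isometric immersion $\iota\in W^{2,1}\cap W^{1,\infty}(Q;\mathbb R^{n+k})$ with an adapted frame whose connection form is $W$.*

*Proof.* Theorem 5.1(b) and Lemma 2.2 give $A\in W^{1,1}(Q;SO(n+k))$ with $dA=WA$. Put $\theta=(\theta^1,\dots,\theta^n,0,\dots,0)$. Since $\omega$ is torsion-free and $\mathrm{II}$ is symmetric, $d\theta=\theta\wedge W$.

Both $\theta$ and $A$ are bounded, so the product rule gives $d(\theta A)=0$. Hence $\theta A=d\iota$ for some $\iota\in W^{2,1}\cap W^{1,\infty}$. As $A$ is orthogonal, $\iota$ is isometric, and the rows of $A$ form the required frame. ∎

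## 6. Counterexamples and Applications to the GCR System

We construct the examples on $\mathbb R^2$. They extend to $\mathbb R^n$ by pullback under the coordinate projection.

### 6.1 A Single Vortex

**Proposition 6.1.** *If $\mathfrak g$ is non-abelian, there are smooth solutions $W_\varepsilon$ with $|W_\varepsilon|\le C/|x|$ and $\sup_\varepsilon\|W_\varepsilon\wedge W_\varepsilon\|_{L^1}<\infty$ that converge in $L^1_{\rm loc}$ to a form which is not a weak solution.*

*Proof.* Choose $\xi,\zeta\in\mathfrak g$ with $[\xi,\zeta]\ne0$. Put $B(y)=e^{\delta y^1\xi}e^{\delta y^2\zeta}$ and $V=dB\,B^{-1}$. On the unit disc $D$,
$$c:=\int_DdV=\pi\delta^2[\xi,\zeta]+O(\delta^3),$$
which is nonzero for a fixed small $\delta>0$.

The map $u_\varepsilon(x)=x/\sqrt{|x|^2+\varepsilon^2}$ is a diffeomorphism of $\mathbb R^2$ onto $D$. The forms $W_\varepsilon=u_\varepsilon^*V$ are smooth solutions with $|W_\varepsilon|\le C/|x|$ and $\|W_\varepsilon\wedge W_\varepsilon\|_{L^1}=\int_D|dV|$.

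They converge in $L^1_{\rm loc}$ to $W=(x/|x|)^*V$. This form satisfies $W\wedge W=0$ a.e., whereas $dW=\lim u_\varepsilon^*dV$ is the Dirac mass $c\,\delta_0$. ∎

### 6.2 A Lattice of Hidden Vortices

**Proposition 6.2.** *If $\mathfrak g$ is not of type R, there are weak solutions, bounded in $L^2_{\rm loc}$, that converge strongly in $L^1_{\rm loc}$ to a smooth form which does not solve (1.1).*

*Proof.* There are three steps.

**1.** Let $\Gamma$ be $\mathbb Z^2$-periodic with $\Delta\Gamma=\sum_{z\in\mathbb Z^2}\delta_z-1$. Then $|\nabla\Gamma|\le C/\operatorname{dist}(\cdot,\mathbb Z^2)$. Put $\rho=\operatorname{dist}(x,\varepsilon\mathbb Z^2)$ and
$$\psi_\varepsilon=\tfrac12(x^1)^2+\varepsilon^2\Gamma(x/\varepsilon),\qquad \alpha_\varepsilon=-\partial_2\psi_\varepsilon\,dx^1+\partial_1\psi_\varepsilon\,dx^2,$$
$$b_\varepsilon=\log\Big(1+\varepsilon^2\log_+\frac{\varepsilon}{2\rho}\Big).$$
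Away from the lattice $\varepsilon\mathbb Z^2$, the function $\psi_\varepsilon$ is harmonic, the form $\alpha_\varepsilon$ is closed, and $b_\varepsilon$ is locally Lipschitz. Moreover,
$$|\alpha_\varepsilon-x^1dx^2|\le\frac{C\varepsilon^2}{\rho},\qquad |db_\varepsilon|\le\frac{\varepsilon^2}{\rho}e^{-b_\varepsilon},\qquad 0\le b_\varepsilon\le\frac{\varepsilon^3}{\rho}. \tag{6.1}$$

On the disc of radius $\varepsilon/2$ about a lattice point,
$$\int\Big(\frac{\varepsilon^2}{\rho}e^{-b_\varepsilon}\Big)^2dx=2\pi\varepsilon^4\int_0^\infty\frac{d\sigma}{(1+\varepsilon^2\sigma)^2}=2\pi\varepsilon^2 .$$
Outside these discs the integrand is at most $4\varepsilon^2$. The integral of $\varepsilon^2/\rho$ over one cell is $O(\varepsilon^3)$. A compact set meets $O(\varepsilon^{-2})$ cells, so
$$\Big\{\frac{\varepsilon^2}{\rho}e^{-b_\varepsilon}\Big\}\text{ is bounded in }L^2_{\rm loc},\qquad \frac{\varepsilon^2}{\rho}\to0\text{ in }L^1_{\rm loc}. \tag{6.2}$$

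**2.** Since $\mathfrak g$ is not of type R, there is $H\in\mathfrak g$ such that $\operatorname{ad}H$ has an eigenvalue with real part $-1$. Let $N\ne0$ be the real or the imaginary part of a corresponding eigenvector. For $b\ge0$,
$$|e^{b\operatorname{ad}H}N|\le Ce^{-b},\qquad |e^{b\operatorname{ad}H}N-N|\le Cb .$$
Define
$$W_\varepsilon=H\,db_\varepsilon+\big(e^{b_\varepsilon\operatorname{ad}H}N\big)\,\alpha_\varepsilon .$$
By (6.1) and (6.2), these forms are bounded in $L^2_{\rm loc}$ and converge in $L^1_{\rm loc}$ to $W=Nx^1dx^2$. The limit satisfies $W\wedge W=0$ and $dW=N\,dx^1\wedge dx^2\ne0$.

**3.** Near a point off the lattice, write $\alpha_\varepsilon=du$. Then $W_\varepsilon=dA\,A^{-1}$ with the Lipschitz map $A=e^{b_\varepsilon H}e^{uN}$. So (1.1) holds away from the lattice.

To extend it across the lattice, take cutoffs $0\le\chi_j\le1$ that vanish near the lattice points, with $\chi_j\to1$ a.e. and $\nabla\chi_j\to0$ in $L^2_{\rm loc}$. Test the equation with $\chi_j\phi$, where $\phi\in C_c^\infty(\mathbb R^2)$. Since $W_\varepsilon\in L^2_{\rm loc}$, the term containing $\nabla\chi_j$ tends to zero. Hence $W_\varepsilon$ is a weak solution on $\mathbb R^2$. ∎

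By Theorem 4.2, infinitely many of these solutions are not developable. So the type R hypothesis cannot be removed from Theorem 5.1(b), even for $L^2$ solutions.

### 6.3 Weak Continuity of the GCR System

**Theorem 6.1.** *In the setting of §2.1, let $(\mathrm{II}_\varepsilon,\nabla^\perp_\varepsilon)$ be weak solutions of the GCR system that converge weakly in $L^1_{\rm loc}$. The limit is a weak solution in each of the following cases.*

(a) *The sequence is bounded in $L^{2,q}_{\rm loc}$ for some $1\le q<2$.*

(b) *The sequence is bounded in $X_{\rm loc}$ with $L^{2,\infty}\not\subset X$, the forms $W_\varepsilon\wedge W_\varepsilon$ are bounded in $L^1_{\rm loc}$, and either $rs=0$ or each $W_\varepsilon$ is developable.*

*Conversely, let $M=\mathbb R^n_\nu$ be flat, with any $n\ge2$ and any $\nu$. If $1\le\tau\le k-1$, then (a) fails for $q=2$. If $k\ge3$, then (b) fails for every $X\supset L^{2,\infty}$.*

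*Proof.* There are three steps.

**1.** The tangential block $\omega\in L^2_{\rm loc}$ is fixed. Adding it preserves both thinness and condition (S). The symmetry of $\mathrm{II}_\varepsilon$ is a linear condition and passes to weak limits. So (a) follows from Theorem 3.2 and Step 3 of the proof of Theorem 4.1. Part (b) follows from Lemma 2.1 and Theorems 4.2 and 5.1.

**2.** Let $1\le\tau\le k-1$ and $E=M\times\mathbb R^k_\tau$. Choose constant null vectors $\ell,\ell'$ with $\langle\ell,\ell'\rangle=1$. With $b_\varepsilon$ as in §6.2, define a metric connection by
$$\nabla^\perp_\varepsilon\ell=db_\varepsilon\otimes\ell,\qquad \nabla^\perp_\varepsilon\ell'=-db_\varepsilon\otimes\ell',$$
and take it to be trivial on the orthogonal complement of $\ell$ and $\ell'$. Off the lattice this connection is flat, and $e^{-b_\varepsilon}\ell$ is parallel. Put
$$\mathrm{II}_\varepsilon=\Sigma_\varepsilon\,e^{-b_\varepsilon}\ell,\qquad \Sigma_\varepsilon=\begin{pmatrix}-\partial_2\psi_\varepsilon&\partial_1\psi_\varepsilon\\ \partial_1\psi_\varepsilon&\partial_2\psi_\varepsilon\end{pmatrix},$$
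where $\Sigma_\varepsilon$ is extended by zero in the remaining tangent directions.

Off the lattice, the three equations hold for the following reasons.

- The Gauss equation holds because $\ell$ is null and $M$ is flat.
- The Ricci equation holds because all shape operators are multiples of one endomorphism and $\nabla_\varepsilon^\perp$ is flat.
- The Codazzi equation holds because the rows of $\Sigma_\varepsilon$ are the closed forms $\alpha_\varepsilon$ and $d\psi_\varepsilon$.

By (6.1) and (6.2), the data are bounded in $L^2_{\rm loc}$. The cutoff argument of §6.2 shows that they are weak solutions on all of $M$. They converge in $L^1_{\rm loc}$ to the trivial connection and to
$$\mathrm{II}=x^1\,(dx^1\otimes dx^2+dx^2\otimes dx^1)\,\ell .$$
This limit violates the Codazzi equation, since $\partial_1\mathrm{II}_{21}-\partial_2\mathrm{II}_{11}=\ell\ne0$.

**3.** If $k\ge3$, then $\mathfrak o(\tau,k-\tau)$ is non-abelian. Take $\mathrm{II}_\varepsilon=0$, and let the connection form of $\nabla_\varepsilon^\perp$ be the form $W_\varepsilon$ of Proposition 6.1 for this algebra. ∎

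In particular, Theorems 4.1 and 4.2 of [7] are false at $p=2$, already for $M=\mathbb R^2$ with ambient space $\mathbb R^4_1$.

**Remark 6.1.** Two questions are not settled here.

1. When $\mathfrak g$ is not of type R, Theorem 4.1(iii) decides the scales $L^p$, $L^{2,q}$ and $L^2\log^aL$, but not every rearrangement-invariant space.
2. For the GCR system of a fixed metric, our $L^2$ counterexample uses an indefinite normal bundle. We do not know whether there is one with a definite normal bundle of rank $k\ge2$ in an indefinite ambient space. By Theorem 6.1(b), it would have to involve non-developable solutions.

## Appendix A. Proofs of the Auxiliary Lemmas

### A.1 Proof of Lemma 2.1

Let $|Q|\le1$, and suppose that $f\in X(Q)$ is not thin. Then there are $c,t_0>0$ such that $\int_Q(|f|-t)_+\ge c/t$ for $t\ge t_0$. For $0<s<1$,
$$\int_0^sf^*=\inf_{t\ge0}\Big(st+\int_Q(|f|-t)_+\Big)\ge\min\{2\sqrt{cs},\,c/t_0\}\ge c'\sqrt s .$$
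By the Hardy–Littlewood–Pólya principle [4, Chapter 2, §4], $s^{-1/2}\in X$, which is a contradiction.

For the second assertion, convex combinations of the sequence converge a.e. to the weak limit. The Fatou property of $X$ then shows that the limit lies in $X_{\rm loc}$. ∎

### A.2 Proof of Lemma 2.2

Let $A$ be a primitive. For almost every rectangle, the transports along its sides carry the value of $A$ at one corner to its value at the next. So the holonomy is $I$. In the same way, for almost every pair $(x,x')$, the distance $d_G(A(x),A(x'))$ is at most the integral of $|W|$ along the coordinate staircase from $x$ to $x'$. Integration gives (2.2).

Conversely, let $W$ be developable. For almost every $(a,x)\in Q\times Q$, consider the box with opposite corners $a$ and $x$. By Fubini's theorem, $W$ is integrable on all its edges, and all its two-dimensional faces have trivial holonomy. Hence the $n!$ monotone edge paths from $a$ to $x$ have the same transport.

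Fix a generic $a$, and call this transport $A(x)$. Using a path whose last edge is parallel to $e_i$ shows that $A$ has the required property in the direction $e_i$. ∎

### A.3 Proof of Lemma 2.3

First let $V$ be smooth, with arbitrary curvature $F=F_{12}\,dx^1\wedge dx^2$, and let $R=[0,l_1]\times[0,l_2]$. Let $A(x)$ be the transport from $0$ to $x$, first horizontally and then vertically. Put $B=A^{-1}(\partial_1A-V_1A)$. Then $B=0$ on $\{x^2=0\}$, and differentiation gives
$$\partial_2B=\operatorname{Ad}(A^{-1})F_{12}.$$

Let $P(\sigma)$ be the transport from $0$ to $(\sigma,l_2)$, first vertically and then horizontally. The curve $h(\sigma)=P(\sigma)^{-1}A(\sigma,l_2)$ joins $I$ to $\operatorname{Hol}_RV$ and satisfies $h^{-1}h'=B(\sigma,l_2)$. Thus $h^{-1}$ has speed $|B(\sigma,l_2)|$ in the right-invariant metric. Since $d_G(h,I)=d_G(I,h^{-1})$,
$$d_G(\operatorname{Hol}_RV,I)\le\int_R|\operatorname{Ad}(A^{-1})F| .$$

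For the given $V$, apply this estimate to mollifications $V_\delta$. Their curvatures $F_\delta$ converge to $F$ in $L^1_{\rm loc}$, and the corresponding maps $A_\delta$ satisfy
$$|\operatorname{Ad}(A_\delta^{-1})F_\delta|\le C_0|F|+e^{C\|V\|_{L^\infty}}|F_\delta-F| .$$
Along a sequence $\delta\to0$, we have $V_\delta\to V$ in $L^1_{\rm loc}$ on almost every coordinate line. Passing to the limit proves the lemma. ∎

### A.4 Proof of Lemma 2.4

This fact is classical; compare [12]. The algebra $\mathfrak h=\operatorname{ad}\mathfrak g|_{\mathfrak a}$ acts irreducibly on $\mathfrak a$. By [5, Chapter I, §6.5], $\mathfrak h=\mathfrak z\oplus\mathfrak s$, where $\mathfrak s$ is a semisimple Lie algebra and the center $\mathfrak z$ consists of semisimple endomorphisms.

All elements of $\mathfrak h$ have purely imaginary eigenvalues, so $\mathfrak z$ generates a bounded group. The eigenvalues of the adjoint action of $\mathfrak s$ are differences of such numbers. Hence the Killing form of $\mathfrak s$ is negative semidefinite and, being nondegenerate, negative definite. By Weyl's theorem, $\mathfrak s$ generates a compact group. Since $G$ is connected, $\operatorname{Ad}G|_{\mathfrak a}$ is the product of these two groups. ∎
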